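\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\LOCAL}{\mathsf{LOCAL}}
\newcommand{\DetLOCAL}{\mathsf{DetLOCAL}}
\newcommand{\RandLOCAL}{\mathsf{RandLOCAL}}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\Rand}{\mathsf{Rand}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Exponential Separation\\ for $\Delta$-coloring Trees in the $\LOCAL$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Kopelowitz, and Pettie separated randomized from deterministic complexity in the $\LOCAL$ model by analyzing the problem of $\Delta$-coloring trees of maximum degree $\Delta$. Up to additive $O(\log^* n)$ terms, it takes $\Theta(\log_\Delta n)$ deterministic rounds for $\Delta\ge 3$ and $\Theta(\log_\Delta\log n)$ randomized rounds for $\Delta\ge 55$. We give a short, self-contained proof of all four bounds, valid for every $\Delta\ge 3$.
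\begin{description}
\item[The upper bounds need no shattering.] For large $\Delta$, vertices try uniformly random colors from a fixed palette, and those that fail are peeled off in order of low degree. No invariant is maintained, and the analysis is one induction followed by one union bound. For bounded $\Delta$, a single random step suffices.
\item[The lower bounds need no round elimination.] Both follow from one version of Marks's game, played on an ordinary graph of large girth and large chromatic number.
\end{description}
\end{abstract}

\section{Introduction}

How much time can a network save by tossing coins? Chang, Kopelowitz, and Pettie~\cite{CKP} showed that the saving can be exponential, even for coloring a tree. The purpose of this paper is to prove their separation theorem, with its full dependence on the degree, by simpler means.

The setting is the $\LOCAL$ model of Linial~\cite{Linial}. The vertices of a graph exchange arbitrary messages with their neighbors in synchronous rounds, and only the rounds are counted. At the start, a vertex knows its own degree, the number $n$ of vertices, and the maximum degree $\Delta$. Following~\cite{CKP}, we distinguish two versions.
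\begin{description}
\item[$\DetLOCAL$:] The vertices carry distinct IDs from a range $\{1,\ldots,n^{O(1)}\}$. The output must be correct for every assignment of IDs.
\item[$\RandLOCAL$:] The vertices have private random bits in place of IDs. The entire output must be correct with probability at least $1-1/n$.
\end{description}

\paragraph{Graph Shattering.}
The longest part of the proof in~\cite{CKP} is the randomized upper bound. For large $\Delta$, it simplifies an argument sketched by Pettie and Su~\cite{PS}. The algorithm maintains two invariants, on palette sizes and on uncolored degrees, and filters out the vertices that violate them. The first round, the middle rounds, and the last round are analyzed separately. A shattering argument then bounds the components formed by the filtered vertices, and a deterministic algorithm colors these components. Shattering after a superconstant number of rounds is delicate, because dependencies between distant vertices accumulate; see Davies-Peck et al.~\cite{Robust}. For constant $\Delta\ge 55$, a second algorithm in~\cite{CKP} shatters the tree in a different way, and the threshold 55 comes from numerically evaluating a product of integrals.

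Later algorithms~\cite{GHKM,BBN} treat general graphs and reach $\Delta=3$, but they do not give the bound $O(\log_\Delta\log n+\log^* n)$ for unbounded $\Delta$. For that range we know of no proof simpler than the one in~\cite{CKP}.

\paragraph{Lower Bounds for Coloring Trees.}
The lower bounds of~\cite{CKP} rest on two probabilistic round elimination lemmas of Brandt et al.~\cite{BFH}. Two much simpler routes to the deterministic bound have appeared since. Balliu et al.~\cite{Simple} carry out round elimination for sinkless orientation inside a fixed 5-regular graph of large girth. Brandt et al.~\cite{Trees} adapt the determinacy method of Marks~\cite{Marks}, using a specially constructed \emph{ID graph} whose edges carry $\Delta$ labels; see also~\cite{Hom,GV}. In both cases the randomized bound can be recovered from the derandomization theorem of~\cite{CKP}.

\subsection{New Proofs}

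Let $\Det(n,\Delta)$ and $\Rand(n,\Delta)$ be the complexities, in the two models, of $\Delta$-coloring $n$-vertex trees with maximum degree $\Delta$.

\begin{theorem}\label{thm:main}
For all $3\le\Delta<n$,
\begin{align*}
\tfrac1{24}\log_\Delta n-2\;&\le\;\Det(n,\Delta)\;\le\;O(\log_\Delta n+\log^* n),\\
\tfrac1{48}\log_\Delta\log n-2\;&\le\;\Rand(n,\Delta)\;\le\;O(\log_\Delta\log n+\log^* n),
\end{align*}
where the hidden constants do not depend on $\Delta$. The randomized upper bound also holds with any fixed inverse polynomial error probability.
\end{theorem}

This is the separation theorem of~\cite{CKP}, with 55 lowered to 3. That paper also proves general speedup and derandomization theorems, which we neither invoke nor reprove. Apart from textbook facts, the only result we use without proof is the bounded differences inequality.

\begin{description}
\item[Large degrees.]
This is the main simplification. Like~\cite{CKP}, we let each vertex try a rapidly growing number of colors, an idea of Schneider and Wattenhofer~\cite{SW}. The difference is that our vertices always sample from the \emph{whole} palette and are never filtered out. We freeze the behavior of a vertex's parent, which makes different subtrees exactly independent. Symmetry between the colors then does the work of both invariants, in every round alike. The same independence shows that the uncolored vertices contain no large complete tree, which is all that the peeling procedure of Barenboim and Elkin~\cite{BE} requires. Component sizes play no role. (The last step is a witness-tree argument of a familiar kind. Chang et al.~\cite{CHLPU} study a related contagion process on trees.)

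\item[Bounded degrees.]
We use the method of Ghaffari, Hirvonen, Kuhn, and Maus~\cite{GHKM}: create vertices with two equally colored neighbors, show by expansion that one is always nearby, and color greedily toward them. We fix the locations of these vertices deterministically and randomize only the direction from which each can be reached. The failure probability is then a product over independent choices.

\item[Lower bounds.]
The game, and the two ways of combining strategies, are due to Marks~\cite{Marks}. Playing it inside a graph of large girth and chromatic number comes from~\cite{Trees,Hom}. Our change here is a modest one. A counting step, similar to the one that ends the proof in~\cite{Simple}, removes the edge labels, so that the classical graphs of Erd\H{o}s~\cite{Erdos} can replace the ID graph. For randomized algorithms we fix the random bits by a union bound, as in~\cite{CKP}.
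\end{description}

\section{Preliminaries}

\paragraph{Notation.}
We write $[k]=\{1,\ldots,k\}$, and $\log$ is to base 2. In a rooted tree $T$, the subtree formed by $v$ and its descendants is $T_v$. Roots are used only in the analysis and are not known to the algorithms. We fix a constant $a\ge 2$. Our randomized algorithms begin by drawing $O(\log n)$-bit IDs, which are distinct except with probability $n^{-a}$. Given distinct IDs, they will fail with probability at most $n^{-a}$.

\paragraph{Classical Tools.}
We need three standard lemmas. Appendix~\ref{app:tools} contains the short proofs of the first two, in the forms stated here.

\begin{lemma}[\cite{Erdos}]\label{lem:erdos}
For every even $k\ge 18$ and every $g\ge 3$, there is a graph with at most $k^{4g}$ vertices, no cycle of length at most $g$, chromatic number greater than $k$, and minimum degree at least $k$.
\end{lemma}

\begin{lemma}[\cite{Linial,BE}]\label{lem:linial}
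Given an orientation with out-degrees at most $q$, a graph can be colored with $O(q^3)$ colors in $O(\log^* n)$ rounds of $\DetLOCAL$.
\end{lemma}

In particular, a graph of bounded degree can be $O(1)$-colored in $O(\log^* n)$ rounds. Processing the color classes one at a time then gives a maximal independent set in $O(1)$ further rounds.

\begin{lemma}[Bounded differences~\cite{McD}]\label{lem:mcd}
Let $Z$ be a function of at most $m$ independent random variables, such that changing one variable changes $Z$ by at most $b$. Then $\Pr[Z\le \E Z-\lambda]\le\exp(-2\lambda^2/(mb^2))$ for every $\lambda>0$.
\end{lemma}

\section{Lower Bounds for $\Delta$-coloring Trees}

Fix $\Delta\ge 3$ and $t\ge 1$. Let $H$ be the graph of Lemma~\ref{lem:erdos} for $k=2\Delta^2$ and $g=2t+2$. Since $k\le\Delta^3$, it has at most
\[
N=\Delta^{24(t+1)}
\]
vertices. Our hard instances are subtrees of $H$.

\paragraph{Double trees and rules.}
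A \emph{double tree} is grown from an edge $\{u,v\}$ of $H$, its \emph{center}, as follows. Layer 0 on $u$'s side is $\{u\}$, layer 0 on $v$'s side is $\{v\}$, and we regard $u$ and $v$ as each other's parent. For $j=1,\ldots,t$, layer $j$ on either side is obtained by giving each vertex in layer $j-1$ exactly $\Delta-1$ children, chosen among its neighbors in $H$ other than its parent. The minimum degree of $H$ makes this possible. The girth of $H$ ensures that no vertex is chosen twice, whatever the choices are.

In a double tree, each endpoint of the center sees, within distance $t$, a rooted subtree of $H$ that is a $\Delta$-regular ball of radius $t$. A \emph{rule} is any function from such balls to $[\Delta]$. Thus a rule colors the two endpoints of the center of every double tree.

\begin{lemma}\label{lem:game}
Every rule makes the center of some double tree monochromatic.
\end{lemma}

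\begin{proof}
Suppose that some rule never does. For an edge $\{u,v\}$ of $H$ and a color $i$, consider the following game $\Gamma(v,u,i)$. For $j=1,\ldots,t$, player $v$ chooses layer $j$ on its side, and then player $u$ chooses layer $j$ on its side. Player $v$ wins if the rule gives $v$ the color $i$ in the resulting double tree, and otherwise $u$ wins. The game is finite, so one of the players has a winning strategy. If that player is $u$, we say that \emph{$u$ blocks $i$ at $v$}.

\medskip\noindent
\emph{(1) For every edge $\{u,v\}$ and color $i$, either $u$ blocks $i$ at $v$ or $v$ blocks $i$ at $u$.}
Otherwise the first player has a winning strategy in both $\Gamma(v,u,i)$ and $\Gamma(u,v,i)$. To choose layer $j$, a first player needs to know only the layers $0,\ldots,j-1$ of the other side. So the two strategies can be run against each other. They build a double tree in which $u$ and $v$ both get color $i$, contrary to our assumption.

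\medskip\noindent
\emph{(2) At every vertex $v$, some color is blocked by fewer than $\Delta$ neighbors.}
Otherwise we can greedily pick distinct neighbors $u_1,\ldots,u_\Delta$ such that $u_i$ blocks $i$ at $v$. Grow a tree with root $v$ and with $u_1,\ldots,u_\Delta$ at depth 1, as follows. For $j=1,\ldots,t$, each $u_i$ interprets the depth-$j$ vertices outside its own branch as the $j$th move of $v$ in $\Gamma(v,u_i,i)$. Its winning reply supplies the vertices of depth $j+1$ in its own branch. In the end every $u_i$ has won its game, and $v$ sees the same ball of radius $t$ in all $\Delta$ games. The color of this ball differs from every $i\in[\Delta]$, which is absurd.

\medskip
Use (2) to partition $V(H)$ into classes $V_1,\ldots,V_\Delta$, so that at each $v\in V_i$ the color $i$ is blocked by at most $\Delta-1$ neighbors. By (1), any $m\ge1$ vertices of $V_i$ span at most $(\Delta-1)m$ edges, so one of them has at most $2\Delta-2$ neighbors among the others. Hence each $H[V_i]$ can be colored greedily with $2\Delta-1$ colors. This gives $\chi(H)<2\Delta^2$, contradicting the choice of $H$.
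\end{proof}

\begin{theorem}\label{thm:lower}
Suppose that an algorithm $\Delta$-colors $n$-vertex trees of maximum degree $\Delta\ge3$ in $\tau$ rounds. In $\DetLOCAL$ this requires $n<\Delta^{24(\tau+2)}$, and in $\RandLOCAL$ it requires $\log n<\Delta^{48(\tau+2)}$.
\end{theorem}

\begin{proof}
Take $t=\tau+1$, so that the two assertions read $n<N$ and $n<2^{N^2}$. Suppose that $n\ge N$. Any double tree can be extended to an input with exactly $n$ vertices by hanging a path from a leaf, and this does not change the radius-$t$ balls around the endpoints of the center. Number the vertices of $H$ from $[n]$, give the added vertices numbers from $[n]$ that are unused in the double tree, and order the ports of each vertex by the numbers of its neighbors.

In $\DetLOCAL$, use the numbers as IDs. The output of a vertex is determined by its radius-$t$ ball, so the algorithm defines a rule. This rule makes no center monochromatic, contradicting Lemma~\ref{lem:game}.

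In $\RandLOCAL$, suppose further that $n\ge 2^{N^2}$. Give each vertex of $H$ an independent random string, to be used in every double tree that contains it. Once the strings are fixed, the algorithm again defines a rule. There are fewer than $2^{N^2}$ double trees, and each has a monochromatic center with probability at most $1/n$. So for some choice of the strings none does, again contradicting Lemma~\ref{lem:game}.
\end{proof}

Taking logarithms gives both lower bounds of Theorem~\ref{thm:main}.

\section{Algorithms for $\Delta$-coloring Trees}

Root the input tree $T$ arbitrarily. A \emph{$(q,L)$-tree} consists of a top vertex, $q$ of its children, $q$ children of each of those, and so on for $L$ generations. It has $q^L$ leaves. Such trees are the only obstacle to the peeling procedure of~\cite{BE}.

\begin{lemma}\label{lem:peel}
If $U\subseteq V(T)$ contains no $(q,L)$-tree, then $T[U]$ can be colored with $O(q^3)$ colors in $O(L+\log^* n)$ rounds of $\DetLOCAL$.
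\end{lemma}

\begin{proof}
Starting from $T[U]$, repeat $L$ times: simultaneously delete all vertices that have at most $q$ remaining neighbors. A vertex that survives $j\ge1$ steps has at least $q$ children that survive $j-1$ steps, so by induction it is the top of a $(q,j)$-tree in $U$. Hence nothing survives $L$ steps. Orient each edge toward the endpoint that was deleted later, breaking ties by ID. The out-degrees are at most $q$, and Lemma~\ref{lem:linial} applies.
\end{proof}

Let $\Delta_0$ be a sufficiently large absolute constant. The deterministic upper bound, which is due to Barenboim and Elkin, follows at once.

\begin{theorem}[\cite{BE}]\label{thm:det}
For $\Delta\ge3$, trees can be $\Delta$-colored in $O(\log_\Delta n+\log^* n)$ rounds of $\DetLOCAL$.
\end{theorem}

\begin{proof}
There is no $(q,L)$-tree when $L=\lceil\log_q n\rceil$. If $\Delta\ge\Delta_0$, apply Lemma~\ref{lem:peel} with $q=\lfloor\Delta^{1/4}\rfloor$. Otherwise peel with $q=2$ and color greedily in reverse order of deletion, breaking ties by an $O(1)$-coloring of $T$. Each vertex has at most two colored neighbors when its turn comes.
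\end{proof}

Theorems~\ref{thm:large} and~\ref{thm:small} below give the randomized upper bound and complete the proof of Theorem~\ref{thm:main}.

\subsection{Algorithm for $\Delta\ge\Delta_0$}

\begin{theorem}\label{thm:large}
For $\Delta\ge\Delta_0$, trees can be $\Delta$-colored in $O(\log_\Delta\log n+\log^* n)$ rounds of $\RandLOCAL$.
\end{theorem}

\begin{proof}
Let $K=\lceil\Delta/2\rceil$, $q=\lfloor\Delta^{1/4}\rfloor$, and $c=e^{-13}$. Define
\[
p_0=1,\qquad s_i=\min\{q,\lfloor 1/p_{i-1}\rfloor\},\qquad p_i=(1-c)^{s_i}p_{i-1},
\]
and let $r$ be the first index with $p_r\le\Delta^{-4}$. Up to a negligible error, $p_i$ will bound the probability that a vertex is uncolored after round $i$.

\paragraph{Phase 1.}
For each $i\in[r]$, every vertex $v$ draws in advance a list $D_i(v)$ of $s_i$ independent uniform colors from $[K]$. The vertices then run the following procedure for $i=1,\ldots,r$.

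\begin{framed}
\noindent{\sf Trial($i$).}
\begin{enumerate}
\item Every colored vertex shows its color. Every uncolored vertex $v$ shows the colors in $D_i(v)$.
\item Every uncolored vertex $v$ takes the first color in $D_i(v)$ that no neighbor shows, if there is one.
\end{enumerate}
\end{framed}

A vertex shows its color in the round in which it takes it and in all later rounds, so the resulting partial coloring is proper.

\paragraph{Phase 2.}
Let $U$ be the set of uncolored vertices, and let $L=\lceil\log_q((a+1)\log n)\rceil$. Color $T[U]$ by Lemma~\ref{lem:peel}, using $O(q^3)\le\Delta-K$ colors from outside $[K]$.

\paragraph{Runtime.}
Put $x_i=1/p_i$. While $x_{i-1}\le q$ we have $x_i\ge x_{i-1}\exp(cx_{i-1}/2)$, so $x_i$ exceeds $q$ after $O(\log^*\Delta)$ steps. One more step multiplies it by at least $e^{cq}\ge\Delta^4$. Thus $r=O(\log^*\Delta)$, and the total time is $O(r+L+\log^* n)=O(\log_\Delta\log n+\log^* n)$.

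\paragraph{Analysis.}
We must show that $U$ is unlikely to contain a $(q,L)$-tree. A \emph{script} is a fixed sequence $W=(W_1,\ldots,W_r)$ of subsets of $[K]$, each of size at most $q$. Let $\Run(v,W)$ be Phase~1 executed on $T_v$ alone, with the same lists as before, where $v$ has one extra neighbor that shows $W_i$ in round $i$. Once they are fixed, the lists of a vertex $v$ form a script $D(v)$, and $v$ follows this script as long as it is uncolored. Therefore, both in the real execution and in any $\Run(v,W)$:
\begin{itemize}
\item[$(*)$] If $v$ is uncolored after round $i-1$ and $u$ is a child of $v$, then in rounds $1,\ldots,i$ the vertices of $T_u$ behave exactly as in $\Run(u,D(v))$.
\end{itemize}
The following claim is proved in Appendix~\ref{app:large} by induction on the round.

\begin{claim}\label{clm:large}
For every vertex $v$ and script $W$, the probability that $v$ is uncolored at the end of $\Run(v,W)$ is at most $\Delta^{-3}$.
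\end{claim}

Fix a $(q,L)$-tree $S$ and condition on the lists of its non-leaf vertices. If $S\subseteq U$, then by $(*)$ every leaf $u$ of $S$ stays uncolored in $\Run(u,D(v))$, where $v$ is the parent of $u$. These $q^L$ events depend on the lists in disjoint subtrees $T_u$, so they are independent. By Claim~\ref{clm:large}, $\Pr[S\subseteq U]\le\Delta^{-3q^L}$.

A $(q,L)$-tree has fewer than $2q^L$ vertices below its top, and each is one of at most $\Delta$ children of its parent. So there are at most $n\Delta^{2q^L}$ such trees, and the probability that $U$ contains one is at most $n\Delta^{-q^L}\le n^{-a}$.
\end{proof}

\subsection{Algorithm for $3\le\Delta<\Delta_0$}

\begin{theorem}\label{thm:small}
For $3\le\Delta<\Delta_0$, trees can be $\Delta$-colored in $O(\log\log n)$ rounds of $\RandLOCAL$.
\end{theorem}

\begin{proof}
Again there are two phases.

\paragraph{Phase 1.}
Compute a maximal set $X$ of vertices at pairwise distance at least 6. This is a maximal independent set in a graph of bounded degree, so it takes $O(\log^* n)$ rounds. Every $x\in X$ chooses a uniformly random neighbor as its \emph{gate}, and all other neighbors of $x$ take color 1. No two of the colored vertices are adjacent.

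Let $U$ be the set of uncolored vertices. Call a vertex of $U$ \emph{safe} if it lies in $X$ or has degree less than $\Delta$ in $T$. However the coloring is extended, the neighbors of a safe vertex use fewer than $\Delta$ colors; for $x\in X$ they use at most two. Let $h=\lceil\log((a+1)\Delta^7\ln n)\rceil=O(\log\log n)$. The following claim is proved in Appendix~\ref{app:small}.

\begin{claim}\label{clm:small}
With probability at least $1-n^{-a}$, every $v\in U$ is joined to a safe vertex by a path in $T[U]$ of length at most $2h+5$.
\end{claim}

\paragraph{Phase 2.}
Every $v\in U$ finds its distance $d(v)$ in $T[U]$ to the nearest safe vertex. We color $U$ greedily in order of decreasing $d(v)$, breaking ties by an $O(1)$-coloring of $T$. This takes $O(h+\log^* n)$ rounds. When its turn comes, a vertex either is safe or still has an uncolored neighbor with a smaller value of $d$. In both cases one of the $\Delta$ colors is available.
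\end{proof}

\begin{thebibliography}{99}

\bibitem{Simple}
A.~Balliu, J.~H. Korhonen, F.~Kuhn, H.~Lievonen, D.~Olivetti, S.~Pai, A.~Paz, J.~Rybicki, S.~Schmid, J.~Studen\'y, J.~Suomela, and J.~Uitto.
Sinkless orientation made simple. In \emph{SOSA}, 2023. arXiv:2108.02655.

\bibitem{BE}
L.~Barenboim and M.~Elkin.
Sublogarithmic distributed MIS algorithm for sparse graphs using Nash-Williams decomposition. \emph{Distributed Computing}, 22:363--379, 2010.

\bibitem{BBN}
Y.~Bourreau, S.~Brandt, and A.~Nolin.
Faster distributed $\Delta$-coloring via a reduction to MIS. arXiv:2508.01762, 2025.

\bibitem{Trees}
S.~Brandt, Y.-J. Chang, J.~Greb\'ik, C.~Grunau, V.~Rozho\v{n}, and Z.~Vidny\'anszky.
Local problems on trees from the perspectives of distributed algorithms, finitary factors, and descriptive combinatorics. In \emph{ITCS}, 2022. arXiv:2106.02066.

\bibitem{Hom}
S.~Brandt, Y.-J. Chang, J.~Greb\'ik, C.~Grunau, V.~Rozho\v{n}, and Z.~Vidny\'anszky.
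On homomorphism graphs. arXiv:2111.03683, 2021.

\bibitem{BFH}
S.~Brandt, O.~Fischer, J.~Hirvonen, B.~Keller, T.~Lempi\"ainen, J.~Rybicki, J.~Suomela, and J.~Uitto.
A lower bound for the distributed Lov\'asz local lemma. In \emph{STOC}, 2016.

\bibitem{CHLPU}
Y.-J. Chang, Q.~He, W.~Li, S.~Pettie, and J.~Uitto.
Distributed edge coloring and a special case of the constructive Lov\'asz local lemma. \emph{ACM Transactions on Algorithms}, 16(1), 2020. arXiv:1708.04290.

\bibitem{CKP}
Y.-J. Chang, T.~Kopelowitz, and S.~Pettie.
An exponential separation between randomized and deterministic complexity in the LOCAL model. arXiv:1602.08166, 2016.

\bibitem{Robust}
P.~Davies-Peck, M.~Ghaffari, M.~M. Halld\'orsson, Y.~Maus, and A.~Nolin.
Robust shattering arguments. arXiv:2606.27847, 2026.

\bibitem{Erdos}
P.~Erd\H{o}s.
Graph theory and probability. \emph{Canadian Journal of Mathematics}, 11:34--38, 1959.

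\bibitem{GHKM}
M.~Ghaffari, J.~Hirvonen, F.~Kuhn, and Y.~Maus.
Improved distributed $\Delta$-coloring. \emph{Distributed Computing}, 34(4):239--258, 2021.

\bibitem{GV}
J.~Greb\'ik and Z.~Vidny\'anszky.
From descriptive to distributed. arXiv:2502.15347, 2025.

\bibitem{Linial}
N.~Linial.
Locality in distributed graph algorithms. \emph{SIAM Journal on Computing}, 21(1):193--201, 1992.

\bibitem{Marks}
A.~S. Marks.
A determinacy approach to Borel combinatorics. \emph{Journal of the American Mathematical Society}, 29:579--600, 2016.

\bibitem{McD}
C.~McDiarmid.
On the method of bounded differences. In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\bibitem{PS}
S.~Pettie and H.-H. Su.
Distributed coloring algorithms for triangle-free graphs. \emph{Information and Computation}, 243:263--280, 2015.

\bibitem{SW}
J.~Schneider and R.~Wattenhofer.
A new technique for distributed symmetry breaking. In \emph{PODC}, 2010.

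\end{thebibliography}

\appendix
\section*{Appendix}

\section{Proof of Claim~\ref{clm:large}}\label{app:large}

\begin{proof}
Let $\eta=\Delta^{-4}$. We show by induction on $i\le r$ that, for all $v$ and $W$,
\[
\Pr[\,v\text{ is uncolored after round $i$ of }\Run(v,W)\,]\;\le\;p_i+i\eta .
\]
For $i=r$ the right side is at most $(r+1)\eta\le\Delta^{-3}$, as required. The case $i=0$ is trivial.

Let $i\ge1$, and condition on $D_1(v),\ldots,D_{i-1}(v)$. For each child $u$ of $v$, let $B_u$ be the set of colors that $u$ shows in round $i$ of $\Run(u,D(v))$. Under the conditioning, $B_u$ depends only on the lists in $T_u$, so the sets $B_u$ are independent. We have $|B_u|\le q$, and the induction hypothesis for $u$ gives
\[
\E|B_u|\;\le\;1+s_i(p_{i-1}+r\eta)\;\le\;3 .
\]
Call a color \emph{fresh} if it occurs in none of $D_1(v),\ldots,D_{i-1}(v)$. There are at least $K-rq\ge\Delta/3$ fresh colors. Applying a permutation of the fresh colors to all lists in $T_u$ preserves their distribution and permutes $B_u$ in the same way. So all fresh colors are equally likely to lie in $B_u$, and each does so with probability at most $9/\Delta$.

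Let $Z$ be the number of colors of $[K]$ that lie in no $B_u$. By independence,
\[
\E Z\;\ge\;\frac{\Delta}{3}\Bigl(1-\frac9\Delta\Bigr)^{\Delta}\;\ge\;\frac{e^{-10}\Delta}{3}\;\ge\;3c\Delta .
\]
Changing one $B_u$ changes $Z$ by at most $q\le\Delta^{1/4}$. By Lemma~\ref{lem:mcd},
\[
\Pr[Z\le 2c\Delta]\;\le\;\exp(-2c^2\sqrt\Delta)\;\le\;\eta .
\]
This holds for every value of the conditioned lists, and hence also unconditionally.

Now expose all lists except $D_i(v)$. They determine $Z$, and they determine whether $v$ is uncolored after round $i-1$ of $\Run(v,W)$. Suppose that it is, and that $Z>2c\Delta$. By $(*)$ the children of $v$ show exactly the sets $B_u$ in round $i$, so at least $Z-|W_i|\ge 2c\Delta-q\ge cK$ colors are shown by no neighbor of $v$. The list $D_i(v)$ misses all of them with probability at most $(1-c)^{s_i}$. By the induction hypothesis for $v$, the probability that $v$ is uncolored after round $i$ is therefore at most
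\[
(1-c)^{s_i}\bigl(p_{i-1}+(i-1)\eta\bigr)+\eta\;\le\;p_i+i\eta . \qedhere
\]
\end{proof}

\section{Proof of Claim~\ref{clm:small}}\label{app:small}

\begin{proof}
Fix $X$, so that only the gates are random. Let $Y$ consist of $X$ and its neighbors. A vertex of $U\cap Y$ lies in $X$ or is a gate, so it satisfies the claim. All vertices outside $Y$ lie in $U$. Since no path of length 4 or 5 joins two members of $X$, we have the following property.
\begin{itemize}
\item[$(**)$] A vertex outside $Y$ has at most one neighbor in $Y$, and two adjacent vertices outside $Y$ cannot both have one.
\end{itemize}

Fix $v\notin Y$, root $T$ at $v$, and let $C$ be the component of $v$ in $T-Y$. We may assume that every vertex of $C$ at depth at most $2h$ has degree $\Delta$ in $T$, since otherwise it is a safe vertex of the required kind. Each of these vertices then has at least two children in $T$.

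It follows from $(**)$ that every $w\in C$ at depth at most $2h-2$ has at least two grandchildren in $C$. Indeed, if $w$ has no child in $Y$, then each of its children has a child in $C$. If $w$ has a child in $Y$, then any other child lies in $C$ together with all its own children. Consequently $C$ has at least $2^h$ vertices at depth $2h$.

Let $w$ be one of them. By maximality, $X$ has a member within distance 5 of $w$. Walk from $w$ toward it. Within four steps we first enter $Y$, at a vertex $y$ that is adjacent to some $x\in X$. If $x$ chooses $y$ as its gate, then $T[U]$ contains a path from $v$ to $x$ of length at most $2h+5$. This happens with probability at least $1/\Delta$.

Each $x$ is within distance 5 of at most $\Delta^6$ vertices $w$, so at least $2^h/\Delta^6$ distinct members of $X$ arise in this way. They choose their gates independently. Hence $v$ violates the claim with probability at most $\exp(-2^h/\Delta^7)\le n^{-a-1}$, and a union bound over $v$ finishes the proof.
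\end{proof}

\section{Proofs of Lemmas~\ref{lem:erdos} and~\ref{lem:linial}}\label{app:tools}

Both arguments are standard. We include them so that the parameters can be checked.

\begin{proof}[Proof of Lemma~\ref{lem:erdos}]
Take a random graph on $M=k^{4g}$ vertices with edge probability $p=k^3/M$. The expected number of cycles of length at most $g$ is at most $\sum_{\ell\le g}k^{3\ell}\le2k^{3g}<M/4$. So with probability greater than $1/2$ there are fewer than $M/2$ of them. An independent set of size $s=M/(2k)$ exists with probability at most $2^Me^{-ps^2/4}=2^Me^{-kM/16}<1/2$. Choose an outcome with fewer than $M/2$ short cycles and no such independent set, and delete one vertex from each short cycle. More than $M/2=ks$ vertices remain, so the chromatic number exceeds $k$. A minimal subgraph with chromatic number greater than $k$ has minimum degree at least $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linial}]
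Suppose that we have a proper coloring by $\ell$-bit strings, initially the IDs. Fix a prime $P$ with $q\ell<P\le2q\ell$, and read the string of $v$ as the coefficients of a polynomial $f_v$ over $\mathbb{F}_P$ of degree less than $\ell$. Distinct such polynomials agree at fewer than $\ell$ points. So $v$ can pick $z\in\mathbb{F}_P$ with $f_v(z)\ne f_u(z)$ for all its out-neighbors $u$, and take $(z,f_v(z))$ as its new color. In one round this gives a proper coloring with at most $4q^2\ell^2$ colors, and it replaces $\ell$ by at most $3+2\log q+2\log\ell$. After $O(\log^* n)$ rounds we have $\ell=O(q)$. The next round gives $\ell=O(\log 2q)$, and the one after it leaves $O(q^2\log^2(2q))=O(q^3)$ colors.
\end{proof}

\end{document}
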